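\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\V}{\overline{V}}
\newcommand{\vv}{\mathrm{v}_1}
\newcommand{\Ap}{\mathfrak{A}_{1,\varepsilon}}
\newcommand{\Res}{\mathcal{R}_\varepsilon}

\begin{document}

\title[A short justification of a reduced model in a thin cylinder]
{A short justification of the reduced model\\ for nonlinear convection-dominated flow\\ in a thin cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mel'nyk and Rohde constructed a two-term approximation for a quasilinear convection-diffusion problem with a nonlinear Robin condition in a cylinder whose width and diffusivity are both of order $\eps$. Their main theorem bounds its error by $\mathcal{O}(\eps^2)$ uniformly and by $\mathcal{O}(\eps)$ in the normalized energy norm. We give a short, self-contained proof of this theorem. The weak solution is enclosed between two explicit barriers, and a single elementary inequality yields existence, the comparison principle and the energy estimate. Neither classical solvability nor a second-order boundary layer is needed, and the supplementary sign and compatibility conditions of the original theorem can be omitted.
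\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S1}

Transport along pipes, vessels and cracks is commonly computed from one-dimensional models. To rely on such a model, one needs a bound on its distance from the three-dimensional solution.

Mel'nyk and Rohde \cite{MR} obtained such bounds for the equation
\[
\partial_t u_\eps-\eps\,\Delta_x u_\eps+\nabla_x\cdot\big(u_\eps\overrightarrow{V_\eps}(u_\eps)\big)=0
\]
in a cylinder of width $\mathcal{O}(\eps)$, with a nonlinear flux $\eps\varphi$ through the lateral surface. The reduced model is the balance law
\[
\partial_t w_0+\partial_{x_1}\big(w_0\,v_1(w_0,x_1,t)\big)=-\widehat\varphi(w_0,x_1,t).
\]
Adding a first-order corrector and an outflow boundary layer to $w_0$ gives an approximation $\Ap$. The main result of that paper, \cite[Theorem 5.1]{MR}, states that before $w_0$ loses regularity the error is $\mathcal{O}(\eps^2)$ pointwise, and that its gradient is $\mathcal{O}(\eps)$ in the mean square. Linear and semilinear problems in thin networks had been treated in \cite{MRlin,MRsemi}. The later papers \cite{MRtwo,MRfrac} concern two-phase flow and branched fractures. We know of no proof of the theorem other than the original one.

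That proof first establishes that $u_\eps$ is a classical solution. It then continues both the regular and the boundary-layer expansions to second order, and imposes further compatibility conditions so that the new terms vanish at $t=0$. Finally, it derives a linear equation for the error, with coefficients depending on $u_\eps$, transforms this equation twice, and examines the possible locations of an extremum.

The purpose of this note is to prove the same theorem more directly. We show that $u_\eps$ lies between the two functions
\begin{equation}\label{intro}
\mathfrak{A}^\pm_\eps=\Ap+\eps^2u_2\pm\eps^2\Big(Ke^{\lambda t}(1+\eps h)+M\chi_\ell\, e^{-\kappa(\ell-x_1)/\eps}\Big),
\end{equation}
where $u_2$ solves a Neumann problem in the cross-section, $h$ is a function on the cross-section with large normal derivative, and $\chi_\ell$ is a cut-off function. This saves work in three places.
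\begin{itemize}
\item Checking that $\mathfrak{A}^\pm_\eps$ are barriers is a Taylor expansion in $\eps$ of known functions. The unknown solution takes no part in it.
\item The exponential term absorbs the residual of the first-order layer, so no second-order layer is constructed. Barriers only have to be ordered at $t=0$, so the further compatibility conditions disappear.
\item Comparison is carried out for weak solutions. It follows from the inequality \eqref{basic}, which also gives existence and converts the pointwise estimate into the energy estimate.
\end{itemize}

The individual tools are known. Building barriers by altering the last terms of a formal expansion is Nefedov's asymptotic method of differential inequalities \cite{Nef95,Nef21}. Exponential barriers for outflow layers are standard, see Kellogg and Tsan \cite{KT}, and testing with a positive part is Stampacchia's truncation method. Comparison arguments for other thin-domain limits appear in \cite{BBI}. The approximation $\Ap$, the Fourier representation of the layer, and the weights $e^{\lambda t}$ and $1+\eps h$ come from \cite{MR}, where the weights serve as changes of the unknown. Our contribution is the way these tools are combined. No result of \cite{MR} is used in the proof.

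Section~\ref{S2} states the problem. Section~\ref{S3} proves existence and comparison. The coefficients of the approximation are constructed in Section~\ref{S4}, and the theorem is proved in Section~\ref{S5}. Section~\ref{S6} compares the hypotheses with those of \cite{MR}.

\section{Problem statement}\label{S2}

Let $\varpi\subset\mathbb{R}^2$ be a bounded domain with smooth boundary and outward unit normal $\nu$. For $0<\eps\le1$ put $\Omega_\eps=(0,\ell)\times\eps\varpi$ and $\xi=(x_2,x_3)/\eps$. The velocity is
\[
\overrightarrow{V_\eps}=\big(v_1(u_\eps,x_1,t),\ \eps\V(x_1,\xi,t)\big),\qquad \V=(v_2,v_3),
\]
and the problem for $0<t<T$ is
\begin{equation}\label{probl}
\left\{\begin{array}{ll}
\partial_tu_\eps-\eps\Delta_xu_\eps+\nabla_x\cdot\big(u_\eps\overrightarrow{V_\eps}\big)=0&\text{in }\Omega_\eps,\\[1mm]
-\nu\cdot\nabla_{(x_2,x_3)}u_\eps+u_\eps\V\cdot\nu=\varphi(u_\eps,x_1,\xi,t)&\text{on }(0,\ell)\times\eps\,\partial\varpi,\\[1mm]
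u_\eps|_{x_1=0}=0,\quad u_\eps|_{x_1=\ell}=q_\ell(t),\quad u_\eps|_{t=0}=0.&
\end{array}\right.
\end{equation}
The data $v_1(s,x_1,t)$, $\V(x_1,\xi,t)$, $\varphi(s,x_1,\xi,t)$ and $q_\ell(t)$ are $C^\infty$ for $s\in\mathbb{R}$, $x_1\in[0,\ell]$, $\xi\in\overline\varpi$, $t\in[0,T]$. For some $\delta_1\in(0,\ell/2)$ and $\varsigma_0>0$ we assume the following.
\begin{description}
\item[A1] $v_1\ge0$, and the functions $v_1$, $s\,\partial_sv_1$ and $\partial_s\varphi$ are bounded.
\item[A2] $\varphi=0$ for $x_1\le\delta_1$.
\item[A3] For $x_1\ge\ell-\delta_1$ we have $v_1=\vv(t)\ge\varsigma_0$ and $\V=0$, and $\varphi$ does not depend on $s$.
\item[A4] $q_\ell(0)=q_\ell'(0)=0$ and $\varphi|_{t=0}=0$.
\end{description}
All of these are among the standing assumptions of \cite[Section 2]{MR}.

We work in the variables $(x_1,\xi)$, on the fixed cylinder $D=(0,\ell)\times\varpi$ with lateral surface $S=(0,\ell)\times\partial\varpi$. The gradient $\nabla_x$ becomes $\nabla_\eps=(\partial_{x_1},\eps^{-1}\nabla_\xi)$. Put
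\[
f(s,x_1,t)=s\,v_1(s,x_1,t).
\]
We abbreviate $f(u,x_1,t)$ to $f(u)$, and likewise for other functions of $s$. The subscripts in $f_s$, $f_{x_1}$, $\varphi_s$ denote partial derivatives. By A1, $f$ and $\varphi$ are globally Lipschitz in $s$. The first two lines of \eqref{probl} now read $\mathcal{P}_\eps u_\eps=0$ in $D$ and $\mathcal{Q}_\eps u_\eps=0$ on $S$, where
\begin{align*}
\mathcal{P}_\eps u&=\partial_tu+\partial_{x_1}\big(f(u)\big)+\nabla_\xi\cdot(u\V)-\eps\,\partial_{x_1}^2u-\eps^{-1}\Delta_\xi u,\\
\mathcal{Q}_\eps u&=\eps^{-1}\partial_\nu u-u\V\cdot\nu+\varphi(u).
\end{align*}
Throughout, $\|\cdot\|$ is the norm of $L^2(D)$. Constants $C$, and those implied by $\mathcal{O}(\cdot)$, do not depend on $\eps$.

\section{Existence of the solution and comparison}\label{S3}

Let $\mathcal{H}$ consist of the functions in $H^1(D)$ that vanish on the bases $x_1=0$ and $x_1=\ell$, and let
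\[
\mathcal{W}=\{u\in L^2(0,T;\mathcal{H})\colon\partial_tu\in L^2(0,T;\mathcal{H}^*)\},\qquad
\mathcal{X}=\mathcal{W}+C^1([0,T];H^1(D)).
\]
For $u\in\mathcal{X}$ and $\eta\in\mathcal{H}$ define the residual $\langle\Res u,\eta\rangle=\langle\partial_tu,\eta\rangle+a_\eps(t;u,\eta)$, where
\[
a_\eps(t;u,\eta)=\int_D\Big(\eps\nabla_\eps u\cdot\nabla_\eps\eta-f(u)\,\partial_{x_1}\eta-u\V\cdot\nabla_\xi\eta\Big)+\int_S\varphi(u)\,\eta .
\]
For smooth $u$ it equals $\int_D\eta\,\mathcal{P}_\eps u+\int_S\eta\,\mathcal{Q}_\eps u$. Inequalities between residuals are understood on nonnegative $\eta$, for a.e.\ $t$.

Put $g=x_1q_\ell(t)/\ell$. As in \cite{MR}, a \emph{weak solution} of \eqref{probl} is a function $u_\eps\in g+\mathcal{W}$ with $\Res u_\eps=0$ and $u_\eps|_{t=0}=0$.

Let $u,z\in H^1(D)$, and let $\eta$ be either $u-z$ or $(u-z)_+$. The Lipschitz bounds on $f$ and $\varphi$, the trace inequality $\int_S\eta^2\le C\|\eta\|(\|\eta\|+\|\nabla_\xi\eta\|)$ and the bound $|\nabla_\xi\eta|\le|\nabla_\eps\eta|$ give
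\begin{equation}\label{basic}
\begin{split}
a_\eps(t;u,\eta)-a_\eps(t;z,\eta)&\ge\eps\|\nabla_\eps\eta\|^2-C\|\eta\|\big(\|\eta\|+\|\nabla_\eps\eta\|\big)\\
&\ge\frac\eps2\|\nabla_\eps\eta\|^2-\frac{C_*}{\eps}\|\eta\|^2 .
\end{split}
\end{equation}

\begin{lemma}\label{L3}
{\rm(i)} Problem \eqref{probl} has exactly one weak solution.

{\rm(ii)} Let $u,z\in\mathcal{X}$ satisfy $u\le z$ on the bases and at $t=0$, and put $\eta=(u-z)_+$. Then, for $0\le\tau\le T$,
\begin{equation}\label{energy}
\|\eta(\tau)\|^2+\eps\int_0^\tau\|\nabla_\eps\eta\|^2dt\le\frac{2C_*}{\eps}\int_0^\tau\|\eta\|^2dt+2\int_0^\tau\langle\Res u-\Res z,\eta\rangle\,dt .
\end{equation}
If $u=z$ on the bases and at $t=0$, then \eqref{energy} also holds with $\eta=u-z$.

{\rm(iii)} If, in the situation of {\rm(ii)}, $\Res u\le\Res z$, then $u\le z$ almost everywhere.
\end{lemma}

\begin{proof}
{\bf 1.} Substitute $u_\eps=g+e^{\mu t}y$ with $\mu=C_*/\eps$. The problem becomes $y'+\mathcal{A}(t)y=0$, $y(0)=0$, where
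\[
\langle\mathcal{A}(t)y,\eta\rangle=\mu\int_Dy\eta+e^{-\mu t}\Big(a_\eps(t;g+e^{\mu t}y,\eta)+\int_D\eta\,\partial_tg\Big).
\]
The operators $\mathcal{A}(t)\colon\mathcal{H}\to\mathcal{H}^*$ are continuous in $t$. Uniformly in $t$, they are Lipschitz and, by \eqref{basic}, strongly monotone. Every Cauchy problem with these properties has a unique solution in $\mathcal{W}$, by the basic theorem on monotone evolution equations \cite[Theorem 30.A]{Z}. This proves (i).

{\bf 2.} For either choice of $\eta$ we have $\int_0^\tau\langle\partial_t(u-z),\eta\rangle\,dt=\frac12\|\eta(\tau)\|^2$. Indeed, approximate the $\mathcal{W}$-component of $u-z$ by functions from $C^1([0,T];\mathcal{H})$. This does not change the traces on the bases, and the chain rule for the approximations passes to the limit because taking the positive part is continuous in $H^1(D)$. Adding the time integral of \eqref{basic} gives \eqref{energy}.

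In case (iii) the last term of \eqref{energy} is nonpositive, so $\eta=0$ by Gronwall's lemma.
\end{proof}

The lemma applies equally on any shorter time interval.

\begin{remark}\label{cont}\rm
Our estimates bound essential suprema. These are maxima, because a bounded weak solution is continuous on the closed space-time cylinder. This fact has no other use below, and it follows from interior regularity.

Fix $\eps$. In the variables $x$, the function $z=u_\eps-g$ solves a heat equation $\partial_tz-\nabla\cdot(\eps\nabla z+G)=G_0$ with bounded $G$ and $G_0$, bounded lateral flux, and zero data on the bases and at $t=0$. Extend $z$ by zero to $t<0$ and oddly across the bases. Near a lateral point, flatten the surface by a shear, which has Jacobian $1$. In the new coordinates $y=(y',y_3)$ the surface term has the form
\[
\int\gamma(y',t)\,\eta(y',0)\,dy'=-\int_{y_3>0}\gamma\,\partial_{y_3}\eta\,dy
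\]
with bounded $\gamma$, so it can be included in $G$. Now reflect evenly in $y_3$. Every point has become an interior point for an equation $\partial_tz-\nabla\cdot(A\nabla z+G)=G_0$ with bounded measurable $A,G,G_0$ and uniformly elliptic $A$. Bounded weak solutions of such equations are locally H\"older continuous, up to the final time \cite[Chapter III, Theorem 10.1]{LSU}.
\end{remark}

\section{Formal asymptotic analysis}\label{S4}

Consider
\begin{equation}\label{ansatz}
U=w_0(x_1,t)+\eps U_1+\eps^2U_2+\eps^3U_3,
\end{equation}
where the coefficients are smooth on a closed cylinder $\overline D\times[0,T_1]$ and do not depend on $\eps$. Put
\[
\Lambda=f_s(w_0),\qquad \beta=\varphi_s(w_0)-\V\cdot\nu,\qquad
\mathcal{L}z=\partial_tz+\partial_{x_1}(\Lambda z)+\nabla_\xi\cdot(z\V).
\]
The functions $\eps\mathcal{P}_\eps U$ and $\eps\mathcal{Q}_\eps U$ are smooth in $(\eps,x_1,\xi,t)$ on a compact set. Taylor's formula in $\eps$ therefore gives, uniformly,
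\begin{equation}\label{taylor}
\mathcal{P}_\eps U=P_0+\eps P_1+\eps^2P_2+\mathcal{O}(\eps^3),\qquad
\mathcal{Q}_\eps U=Q_0+\eps Q_1+\eps^2Q_2+\mathcal{O}(\eps^3),
\end{equation}
with
\begin{align*}
P_0&=\partial_tw_0+\partial_{x_1}\big(f(w_0)\big)+w_0\nabla_\xi\cdot\V-\Delta_\xi U_1,& Q_0&=\partial_\nu U_1-w_0\V\cdot\nu+\varphi(w_0),\\
P_1&=\mathcal{L}U_1-\partial_{x_1}^2w_0-\Delta_\xi U_2,& Q_1&=\partial_\nu U_2+\beta U_1,\\
P_2&=\mathcal{L}U_2+r-\Delta_\xi U_3,& Q_2&=\partial_\nu U_3+\beta U_2+\rho .
\end{align*}
Here $r=\frac12\partial_{x_1}\big(f_{ss}(w_0)U_1^2\big)-\partial_{x_1}^2U_1$ and $\rho=\frac12\varphi_{ss}(w_0)U_1^2$ depend only on $w_0$ and $U_1$.

Recall that the Neumann problem $\Delta_\xi z=F$ in $\varpi$, $\partial_\nu z=G$ on $\partial\varpi$, is solvable exactly when $\int_\varpi F=\int_{\partial\varpi}G$. If the data are smooth in $\xi$ and in parameters, then so is the solution with zero mean.

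\subsection{Limit problem and correctors}

The equations $P_0=Q_0=0$ form a Neumann problem for $U_1$. Its solvability condition, supplemented with zero data, is the \emph{limit problem}
\begin{equation}\label{w0}
\partial_tw_0+\partial_{x_1}\big(f(w_0)\big)=-\widehat\varphi(w_0),\qquad w_0|_{x_1=0}=0,\quad w_0|_{t=0}=0,
\end{equation}
where $\widehat\varphi(s,x_1,t)=|\varpi|^{-1}\int_{\partial\varpi}\varphi(s,x_1,\xi,t)\,d\sigma_\xi$. Then $U_1=w_1(x_1,t)+u_1$, where
\begin{equation}\label{u1}
\Delta_\xi u_1=w_0\nabla_\xi\cdot\V-\widehat\varphi(w_0),\qquad
\partial_\nu u_1=w_0\V\cdot\nu-\varphi(w_0),\qquad\int_\varpi u_1\,d\xi=0 .
\end{equation}
Likewise, $P_1=Q_1=0$ is a Neumann problem for $U_2$. In its solvability condition the terms with $\V$ cancel by the divergence theorem. Since $u_1$ has zero mean, what remains is
\begin{equation}\label{w1}
\partial_tw_1+\partial_{x_1}(\Lambda w_1)+\widehat\varphi_s(w_0)\,w_1=\partial_{x_1}^2w_0-\frac1{|\varpi|}\int_{\partial\varpi}\varphi_s(w_0)\,u_1\,d\sigma_\xi .
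\end{equation}
We impose $w_1|_{x_1=0}=w_1|_{t=0}=0$, and denote by $u_2$ the solution $U_2$ of $P_1=Q_1=0$ with zero mean.

\begin{proposition}\label{P1}
For small $T_1>0$, problem \eqref{w0} has a Lipschitz solution on $[0,\ell]\times[0,T_1]$. For any $T_1\le T$ and any such solution, $w_0$ is $C^\infty$, and it determines unique $C^\infty$ functions $u_1$, $w_1$, $u_2$. Moreover, $U_1=w_1+u_1$ vanishes at $x_1=0$ and at $t=0$, and $\partial_tw_0|_{t=0}=0$.
\end{proposition}

\begin{proof}
{\bf 1.} Extend $v_1$ and $\widehat\varphi$ smoothly to $x_1\in\mathbb{R}$, with bounded support in $x_1$ and with $\widehat\varphi=0$ for $x_1<0$. The characteristic system is
\begin{equation}\label{char}
\dot X=f_s(W,X,t),\qquad\dot W=-(f_{x_1}+\widehat\varphi)(W,X,t),\qquad(X,W)|_{t=0}=(a,0).
\end{equation}
Since $\partial_aX=1$ at $t=0$, the formula $w_0(X,t)=W$ defines a smooth solution of the equation for a short time. By A2 and $f|_{s=0}=0$, we have $W=0$ as long as $X\le\delta_1$. Hence $w_0|_{x_1=0}=0$ for a short time.

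{\bf 2.} Now let $w_0$ be any Lipschitz solution. For $x_1<\delta_1$ it satisfies
\[
\partial_t|w_0|+\partial_{x_1}\big(v_1(w_0)|w_0|\big)=0\quad\text{a.e.}
\]
As $v_1\ge0$, the integral $\int_0^{\delta_1}|w_0|\,dx_1$ does not increase. Thus $w_0=0$ for $x_1\le\delta_1$, and we extend $w_0$ by zero to $x_1<0$.

The speed $\Lambda$ is then Lipschitz on $(-\infty,\ell]\times[0,T_1]$, say with constant $L$, and it is positive at $x_1=\ell$. So every point of this half-strip is joined, within the half-strip, to a point $(a,0)$ by an integral curve $X(a,t)$ of $\dot X=\Lambda(X,t)$. The map $(a,t)\mapsto(X,t)$ is bi-Lipschitz, with $\partial_aX\ge e^{-LT_1}$. By the chain rule, $X$ and $W=w_0(X,t)$ solve \eqref{char} for almost every $a$, and by continuity for all $a$. Hence $X$ and $W$ are smooth in $(a,t)$. By the inverse function theorem, $(a,t)$ are smooth coordinates and $w_0$ is smooth.

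{\bf 3.} Problem \eqref{u1} now has a smooth solution. It vanishes for $x_1\le\delta_1$ and for $t=0$, since $w_0$ and $\varphi$ do. The right-hand side of \eqref{w1} therefore vanishes for $x_1\le\delta_1$, and we extend it by zero.

In the coordinates $(a,t)$, equation \eqref{w1} is a linear ordinary differential equation with smooth coefficients. Its solution with zero initial value is smooth. It vanishes at $x_1=0$, because $\Lambda=v_1(0,x_1,t)\ge0$ on $[0,\delta_1]$, so that backward characteristics from $x_1=0$ stay in $x_1\le0$. Integration along characteristics also gives uniqueness. Then $u_2$ is smooth as well. Finally, \eqref{w0} and A4 give $\partial_tw_0|_{t=0}=0$.
\end{proof}

From now on $T_1$ and $w_0$ are fixed as in Proposition~\ref{P1}.

\subsection{Boundary-layer ansatz}

The Dirichlet condition at $x_1=\ell$ is restored by functions of $\zeta=(\ell-x_1)/\eps$, $\xi$ and $t$, defined on $\mathfrak{C}_+=(0,\infty)\times\varpi$. The first one is
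\[
\Pi_0=\Phi_0(t)\,e^{-\vv(t)\zeta},\qquad\Phi_0=q_\ell-w_0|_{x_1=\ell}.
\]
The second one is the weak solution in $H^1(\mathfrak{C}_+)$ of
\begin{equation}\label{Pi1}
(\partial_\zeta^2+\Delta_\xi+\vv\partial_\zeta)\Pi_1=\partial_t\Pi_0,\qquad
\partial_\nu\Pi_1|_{\xi\in\partial\varpi}=0,\qquad\Pi_1|_{\zeta=0}=\Phi_1,
\end{equation}
where $\Phi_1=-U_1|_{x_1=\ell}$. There is at most one such solution, since testing the homogeneous problem with its solution shows that the gradient vanishes. Put $\kappa=\varsigma_0/2$.

\begin{proposition}\label{P2}
Problem \eqref{Pi1} has a solution $\Pi_1\in C^1([0,T_1];H^1(\mathfrak{C}_+))$, which is continuous on $\overline{\mathfrak{C}}_+\times[0,T_1]$. For $j=0,1$ we have $\Pi_j|_{t=0}=0$ and
\begin{equation}\label{decay}
|\Pi_j|+|\partial_t\Pi_j|\le Ce^{-\kappa\zeta}\quad(\zeta\ge0),\qquad|\partial_\zeta\Pi_j|\le Ce^{-\kappa\zeta}\quad(\zeta\ge1).
\end{equation}
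\end{proposition}

\begin{proof}
Let $\Theta_p$, $p\ge0$, be an orthonormal basis of Neumann eigenfunctions of $-\Delta_\xi$ in $\varpi$, with eigenvalues $\lambda_p\ge0$. Put
\[
a_p(t)=\int_\varpi\Phi_1\Theta_p\,d\xi,\qquad\mu_p(t)=\tfrac12\vv+\sqrt{\tfrac14\vv^2+\lambda_p},
\]
\begin{equation}\label{series}
\Pi_1=\sum_{p\ge0}a_p\,e^{-\mu_p\zeta}\,\Theta_p+\bigg[\Big(\frac{\Phi_0\vv'}{\vv^2}-\frac{\Phi_0'}{\vv}\Big)\zeta+\frac{\Phi_0\vv'}{2\vv}\,\zeta^2\bigg]e^{-\vv\zeta}.
\end{equation}
Each term of the series solves the homogeneous equation with the Neumann condition. The last summand solves the inhomogeneous equation and vanishes at $\zeta=0$. This summand and $\Pi_0$ satisfy \eqref{decay}, because $\vv\ge2\kappa$. It remains to estimate the series.

For $0<\theta<3/4$, the domain of $(1-\Delta_{\rm Neu})^\theta$ in $L^2(\varpi)$ is the whole space $H^{2\theta}(\varpi)$, with equivalent norms; see \cite{F} or \cite[Theorem 2.2]{G}. Take $\theta=5/8$. Since $H^{5/4}(\varpi)\subset C(\overline\varpi)$ and $\Phi_1$ is smooth,
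\[
\max_{\overline\varpi}\Big|\sum_pc_p\Theta_p\Big|^2\le C\sum_p(1+\lambda_p)^{5/4}c_p^2
\]
for any coefficients $c_p$, and $\sum_p(1+\lambda_p)^{5/4}(a_p^2+|a_p'|^2)$ converges uniformly on $[0,T_1]$. Moreover, $\mu_p\ge2\kappa$ and $|\mu_p'|\le|\vv'|$. Hence, uniformly in $p$,
\[
e^{-\mu_p\zeta}+|\partial_te^{-\mu_p\zeta}|\le Ce^{-\kappa\zeta},\qquad|\partial_\zeta e^{-\mu_p\zeta}|\le\zeta^{-1}e^{-\kappa\zeta}.
\]
This proves continuity and \eqref{decay}.

The terms of the series are orthogonal in $H^1(\mathfrak{C}_+)$. In this space $e^{-\mu_p\zeta}\Theta_p$ and its $t$-derivative have squared norms at most $C(1+\lambda_p)^{1/2}$. So the series converges in $C^1([0,T_1];H^1(\mathfrak{C}_+))$, and \eqref{series} solves \eqref{Pi1}. Finally, $\Phi_0$, $\Phi_0'$ and $\Phi_1$ vanish at $t=0$ by A4 and Proposition~\ref{P1}.
\end{proof}

\section{Justification}\label{S5}

Let $\chi_\ell(x_1)\ge0$ be a smooth cut-off function, equal to $0$ for $x_1\le\ell-\delta_1$ and to $1$ for $x_1\ge\ell-\delta_1/2$. The approximation of \cite{MR} is
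\begin{equation}\label{approx}
\Ap=w_0+\eps(w_1+u_1)+\chi_\ell\,(\Pi_0+\eps\Pi_1).
\end{equation}
By Propositions~\ref{P1} and~\ref{P2}, it belongs to $C^1([0,T_1];H^1(D))$ and takes the same values as $u_\eps$ on both bases and at $t=0$.

\begin{lemma}\label{L5}
For all sufficiently small $\eps$ there are $\mathfrak{A}_\eps^\pm\in C^1([0,T_1];H^1(D))$ such that
\begin{equation}\label{barriers}
0\le\pm(\mathfrak{A}_\eps^\pm-\Ap)\le C\eps^2,\qquad\Res\mathfrak{A}_\eps^-\le0\le\Res\mathfrak{A}_\eps^+ .
\end{equation}
In addition, for every bounded $\eta\in\mathcal{H}$,
\begin{equation}\label{rough}
|\langle\Res\Ap,\eta\rangle|\le C\eps\,\|\eta\|_{L^\infty(D)} .
\end{equation}
\end{lemma}

\begin{proof}
{\bf 1.} \emph{The regular part.} Let $U^\pm$ be the function \eqref{ansatz} with
\[
U_1=w_1+u_1,\qquad U_2=u_2\pm k(t),\qquad U_3=\pm k(t)\,h(\xi),\qquad k(t)=Ke^{\lambda t}.
\]
Since $k$ does not depend on $\xi$, we still have $P_0=Q_0=P_1=Q_1=0$, while
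\begin{align*}
P_2&=\mathcal{L}u_2+r\pm k\,\big(\lambda+\partial_{x_1}\Lambda+\nabla_\xi\cdot\V-\Delta_\xi h\big),\\
Q_2&=\beta u_2+\rho\pm k\,\big(\partial_\nu h+\beta\big).
\end{align*}
First choose a smooth $h\ge0$ on $\overline\varpi$ with $\partial_\nu h=1+\max|\beta|$. Then choose $\lambda\ge0$ so large that the bracket in $P_2$ is at least $1$. Finally, put
\[
K=1+\max|u_2|+\max|\mathcal{L}u_2+r|+\max|\beta u_2+\rho| .
\]
Then $\pm P_2\ge1$ and $\pm Q_2\ge1$. None of these choices depends on $\eps$, so \eqref{taylor} gives
\begin{equation}\label{reg}
\pm\mathcal{P}_\eps U^\pm\ge\eps^2-C\eps^3,\qquad\pm\mathcal{Q}_\eps U^\pm\ge\eps^2-C\eps^3 .
\end{equation}

{\bf 2.} \emph{The layer.} For a fixed $m\in\mathbb{R}$ put $\mathcal{B}_m=\Pi_0+\eps\Pi_1+m\eps^2e^{-\kappa\zeta}$. By A3, on the support of $\chi_\ell$ the operator $\mathcal{P}_\eps$ coincides with the linear operator
\[
\mathcal{M}_\eps=\partial_t-\eps^{-1}\big(\partial_\zeta^2+\Delta_\xi+\vv\partial_\zeta\big),
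\]
and $\mathcal{Q}_\eps$ is a Neumann operator with a prescribed right-hand side. By \eqref{Pi1}, the function $\mathcal{B}_m$ satisfies, in the weak sense, the homogeneous Neumann condition and
\begin{equation}\label{layer}
\mathcal{M}_\eps\mathcal{B}_m=\eps\big(\partial_t\Pi_1+m\kappa(\vv-\kappa)e^{-\kappa\zeta}\big).
\end{equation}
Consequently, for every smooth $U$,
\begin{equation}\label{sum}
\langle\Res(U+\chi_\ell\mathcal{B}_m),\eta\rangle=\int_D\big(\mathcal{P}_\eps U+\chi_\ell\,\mathcal{M}_\eps\mathcal{B}_m+E_m\big)\eta+\int_S\eta\,\mathcal{Q}_\eps U,
\end{equation}
where $E_m=(\vv\chi_\ell'-\eps\chi_\ell'')\mathcal{B}_m+2\chi_\ell'\,\partial_\zeta\mathcal{B}_m$. On the support of $\chi_\ell'$ we have $\zeta\ge\delta_1/(2\eps)$, so $E_m=\mathcal{O}(\eps^3)$ by \eqref{decay}. Since $\vv-\kappa\ge\kappa$, it follows from \eqref{layer} and \eqref{decay} that $\pm\mathcal{M}_\eps\mathcal{B}_{\pm M}\ge0$ for a sufficiently large constant $M$.

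{\bf 3.} \emph{Conclusion.} Put $\mathfrak{A}_\eps^\pm=U^\pm+\chi_\ell\mathcal{B}_{\pm M}$, which is formula \eqref{intro}. The first part of \eqref{barriers} holds because $k\ge|u_2|$ and $h\ge0$. The second part follows for small $\eps$ from \eqref{reg} and \eqref{sum}.

For \eqref{rough}, use \eqref{sum} with $U=w_0+\eps U_1$ and $m=0$. Since $P_0=Q_0=0$, the factors multiplying $\eta$ in both integrals are $\mathcal{O}(\eps)$.
\end{proof}

We can now prove \cite[Theorem 5.1]{MR}.

\begin{theorem}\label{main}
Assume {\rm A1--A4}. Let $T_1\in(0,T]$ be any time such that the limit problem \eqref{w0} has a Lipschitz solution, for instance a classical one, on $[0,\ell]\times[0,T_1]$. Then there are $C$ and $\eps_0>0$ such that, for $0<\eps<\eps_0$,
\begin{equation}\label{est1}
\max_{\overline\Omega_\eps\times[0,T_1]}|u_\eps-\Ap|\le C\eps^2,
\end{equation}
\begin{equation}\label{est2}
|\Omega_\eps|^{-1/2}\,\|\nabla_xu_\eps-\nabla_x\Ap\|_{L^2(\Omega_\eps\times(0,T_1))}\le C\eps .
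\end{equation}
\end{theorem}

\begin{proof}
{\bf 1.} On the bases and at $t=0$ we have $u_\eps=\Ap$, and hence $\mathfrak{A}_\eps^-\le u_\eps\le\mathfrak{A}_\eps^+$ there. Also $\Res\mathfrak{A}_\eps^-\le\Res u_\eps=0\le\Res\mathfrak{A}_\eps^+$. By Lemma~\ref{L3}(iii),
\[
\mathfrak{A}_\eps^-\le u_\eps\le\mathfrak{A}_\eps^+\quad\text{a.e. in }D\times(0,T_1).
\]
Together with \eqref{barriers} and Remark~\ref{cont}, this gives \eqref{est1}.

{\bf 2.} Apply \eqref{energy} with $\eta=u_\eps-\Ap$. By \eqref{est1} and \eqref{rough},
\[
\eps\int_0^{T_1}\|\nabla_\eps\eta\|^2dt\le C\eps^{-1}\cdot\eps^4+C\eps\cdot\eps^2=2C\eps^3 .
\]
Since $|\Omega_\eps|^{-1}\|\nabla_x\eta\|^2_{L^2(\Omega_\eps)}=|D|^{-1}\|\nabla_\eps\eta\|^2$, this is \eqref{est2}.
\end{proof}

The terms of order $\eps$ in \eqref{approx} have bounded coefficients, so \cite[Corollary 5.1]{MR} follows too.

\begin{corollary}
Under the assumptions of Theorem~\ref{main}, both $u_\eps$ and its mean over the cross-section differ from
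\[
w_0(x_1,t)+\chi_\ell(x_1)\big(q_\ell(t)-w_0(\ell,t)\big)\,e^{-\vv(t)(\ell-x_1)/\eps}
\]
by at most $C\eps$, uniformly for $t\in[0,T_1]$.
\end{corollary}

\section{Conclusions and discussion}\label{S6}

{\bf 1.} Theorem~\ref{main} has the same approximation, norms and rates as \cite[Theorem 5.1]{MR}, and it covers the whole time interval considered there. The original statement requires four further conditions:
\begin{gather*}
f_s|_{x_1=0}>0;\qquad\widehat\varphi\le0\ \text{ and }\ \partial_{x_1}v_1\le0\ \text{ for }s\ge0;\\
\partial_t\varphi|_{t=0}=\partial_t^2\varphi|_{t=0}=0;\qquad q_\ell''(0)=0 .
\end{gather*}
None of them is needed for the error estimates. The second one is used in \cite{MR} to make $w_0$ nonnegative, a property that we neither use nor claim.

\smallskip

{\bf 2.} The linearity assumption A3 is essential to our argument. It makes the residuals of the regular part and of the layer add up in \eqref{sum}, so that the two parts of the barrier can be chosen independently.

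\smallskip

{\bf 3.} The variants with higher P\'eclet numbers outlined in \cite[Section 6]{MR} involve different operators and expansions, and they are not treated here.

\end{document}
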